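\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sob}{\mathcal H}
\newcommand{\Test}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of global-in-time smoothing for Schr\"odinger equations with critically singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Mizutani's half-derivative smoothing estimate for Schr\"odinger operators with critically singular potentials, such as $a|x|^{-2}$ with $a>-(n-2)^2/4$. The argument uses two multipliers, Hardy's inequality and the three lines theorem. It needs no Strichartz estimate and no perturbation theory, and it removes the Muckenhoupt condition on the weight.
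\end{abstract}

\footnotetext{2020 \textit{Mathematics Subject Classification}. 35Q41, 35B45.}
\footnotetext{\textit{Key words and phrases}. Kato smoothing, method of multipliers, inverse-square potential.}

\section{Introduction}
Let $n\ge3$ and let $H=-\Delta+V(x)$ be a Schr\"odinger operator on $\R^n$ whose potential may be as singular as $|x|^{-2}$ at the origin. We study the gain of half a derivative, on average over all times, for the solution $u=e^{-itH}\psi$ of
$$
i\partial_tu=Hu,\quad u|_{t=0}=\psi\in L^2(\R^n).
$$

For $V=0$ this gain is classical. With $\ip{x}=(1+|x|^2)^{1/2}$ and $|D|=(-\Delta)^{1/2}$, it reads
\begin{align}
\label{free}
\norm{\ip{x}^{-\rho}|D|^{1/2}e^{it\Delta}\psi}_{L^2(\R^{1+n})}\le C_\rho\norm{\psi}_{L^2(\R^n)},\quad\rho>1/2;
\end{align}
see Kato and Yajima \cite{KaYa} and Ben-Artzi and Klainerman \cite{BeKl}. For $V=a|x|^{-2}$, the natural range $a>-(n-2)^2/4$ is dictated by Hardy's inequality
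\begin{align}
\label{Hardy}
\norm{|x|^{-1}u}_{L^2}\le\frac2{n-2}\norm{\nabla u}_{L^2},\quad u\in\Sob^1(\R^n).
\end{align}
In this range, Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST} bounded $|x|^{-1}(H-z)^{-1}|x|^{-1}$ uniformly in $z$ by the method of multipliers. Barcel\'o, Vega and Zubeldia \cite{BVZ} and Bouclet and Mizutani \cite{BoMi} treated more general potentials. An analogue of \eqref{free} was obtained in \cite{BDDLL} for $a>-(n-2)^2/4+1/4$, and the remaining values of $a$ were settled by the main theorem of Mizutani \cite{Miz}.

\begin{theorem}[{\cite[Theorem 1.2]{Miz}}]
\label{theorem_Miz}
Suppose that $V$ satisfies Assumption \ref{assumption} below. Let $w\in L^2(\R)$ be such that $w(|x|)^2$ is a Muckenhoupt $A_2$ weight and $w(|x|)\le C_jw(x_j)$ on $\R^n$ for $j=1,\dots,n$. Then, for every $\psi\in L^2(\R^n)$,
$$
\norm{w(|x|)|D|^{1/2}e^{-itH}\psi}_{L^2(\R^{1+n})}\le C\norm{w}_{L^2(\R)}\norm{\psi}_{L^2(\R^n)}.
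$$
\end{theorem}

The constant is described in \cite{Miz} as independent of $w$. This has to be read with the $C_j$ and the $A_2$ constant held fixed: the proof there absorbs them into $C$, and no single constant serves all admissible weights, even for $V=0$ (see Remark \ref{remark_constant}).

In \cite{Miz}, $H$ is treated as a perturbation of $-\Delta$. The ingredients are the resolvent estimate of \cite{BVZ}, an abstract perturbation theorem of \cite{BoMi}, the endpoint Strichartz estimate \cite{KeTa}, a Lorentz space refinement of a mixed smoothing--Strichartz estimate \cite{IoKe}, and the weighted Mikhlin theorem. A later approach through Mourre theory \cite[Theorem 1.3]{MiYa} gives estimates with homogeneous weights, but for a gain of less than half a derivative and under a hypothesis on $(x\cdot\nabla)^2V$. Our aim is to prove Theorem \ref{theorem_Miz} directly. Of the ingredients just listed, only the estimate of \cite{BVZ} remains, and we prove the version that we need.

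We work with the same potentials as \cite{Miz}.

\begin{assumption}
\label{assumption}
The potential $V$ is real, $|x|V\in L^{n,\infty}(\R^n)$ and $x\cdot\nabla V\in L^{n/2,\infty}(\R^n)$. For some $\delta>0$ and every $u\in C_0^\infty(\R^n)$,
\begin{align}
\label{positivity}
\ip{(-\Delta+V)u,u}\ge\delta\norm{\nabla u}_{L^2}^2,\quad
\ip{(-\Delta-V-(x\cdot\nabla V))u,u}\ge\delta\norm{\nabla u}_{L^2}^2.
\end{align}
\end{assumption}

For $V=a|x|^{-2}$ the two inequalities coincide, and they follow from \eqref{Hardy} when $a>-(n-2)^2/4$. In general, the H\"older and Sobolev inequalities in Lorentz spaces give
\begin{align}
\label{qualitative}
\norm{|x|Vu}_{L^2}\le C_V\norm{\nabla u}_{L^2},\quad u\in\Sob^1.
\end{align}
We use this only to define $H$ and to justify approximations. By \eqref{Hardy}--\eqref{qualitative}, $-\Delta+V$ is bounded from $\Sob^1$ to $\Sob^{-1}$, and its quadratic form is closed and non-negative on $\Sob^1$. We write $H$ both for this map and for the associated self-adjoint operator on $L^2$, which is the Friedrichs extension.

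We prove Theorem \ref{theorem_Miz} in the following stronger form.

\begin{theorem}
\label{theorem_1}
Let $n\ge3$ and suppose that Assumption \ref{assumption} holds. If $w\in L^2(\R)$ and $w(|x|)\le Kw(x_1)$ on $\R^n$ for some $K>0$, then
$$
\norm{w(|x|)|D|^{1/2}e^{-itH}\psi}_{L^2(\R^{1+n})}\le CK\norm{w}_{L^2(\R)}\norm{\psi}_{L^2(\R^n)},\quad\psi\in L^2(\R^n),
$$
where $C$ depends only on $n$ and $\delta$.
\end{theorem}

One may take $K=1$ for $w(s)=\ip{s}^{-\rho}$, $\rho>1/2$, and for the weight $w(s)=|s|^{(\ep-1)/2}(1+|s|^\ep)^{-1}$, $0<\ep<1$, of \cite{BDDLL}. Theorem \ref{theorem_1} is obtained by integrating the following special case with respect to the parameter $R$.

\begin{theorem}
\label{theorem_2}
Let $n\ge3$ and suppose that Assumption \ref{assumption} holds. Then, for all $R>0$ and $\psi\in L^2(\R^n)$,
$$
\norm{(R+|x|)^{-1}|D|^{1/2}e^{-itH}\psi}_{L^2(\R^{1+n})}\le CR^{-1/2}\norm{\psi}_{L^2(\R^n)},
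$$
where $C$ depends only on $n$ and $\delta$.
\end{theorem}

Treating one scale $R$ at a time is what shortens the proof. The estimate of \cite{BVZ} requires $|x|f\in L^2$ of the source $f$, so it does not directly reach weights such as $\ip{x}^{-\rho}$ with $\rho<1$. The weight $(R+|x|)^{-1}$ has the decay that it requires, and one more multiplier gives the sharp dependence on $R$. The scales are recombined only after we have passed from the resolvent to the propagator, where no cross terms between different scales arise.

\medskip
\noindent{\it Notation}. From now on $\norm{\cdot}$ is the norm of $L^2(\R^n)$, $\ip{f,g}=\int f\overline g\,dx$, and $C$ stands for constants depending only on $n$ and $\delta$. The $L^2$-based Sobolev spaces are denoted by $\Sob^s$ and the unitary Fourier transform by $\widehat f$. We put
$$
r=|x|,\quad m=R+r,\quad\Test=C_0^\infty(\R^n\setminus\{0\}).
$$
Since $n\ge3$, $\Test$ is dense in $\Sob^1$.

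\medskip
Section \ref{section_resolvent} bounds the gradient of the resolvent. Section \ref{section_proof} moves half of that derivative to the other side of the resolvent and deduces the two theorems.

\section{A uniform estimate for the gradient of the resolvent}
\label{section_resolvent}
Write $z\in\C\setminus[0,\infty)$ as $z=(\kappa+i\sigma)^2$ with $\kappa\in\R$ and $\sigma>0$. Given $u\in\Sob^1$, set
$$
f=(H-z)u,\quad v=e^{-i\kappa r}u,\quad g=e^{-i\kappa r}f.
$$
Since $e^{-i\kappa r}\Delta e^{i\kappa r}=\Delta+2i\kappa(\partial_r+\frac{n-1}{2r})-\kappa^2$, we have
\begin{align}
\label{conjugated}
(H+\sigma^2)v-2i\kappa Lv=g,\quad\text{where}\quad L=\partial_r+\frac{n-1}{2r}+\sigma.
\end{align}
This is a direct computation for $u\in\Test$, and by density it holds in $\Sob^{-1}$ for all $u\in\Sob^1$. We shall test \eqref{conjugated} against $rLv$ and against $m^{-1}v$.

The first multiplier gives a version of \cite[Theorem 1.6]{BVZ}. The method is that of \cite{BPST,BVZ} (see also \cite[Appendix B]{BoMi}). Taking $\kappa=\Re\sqrt z$ in the phase lets us treat all $z$ at once.

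\begin{lemma}
\label{lemma_radiation}
If $u\in D(H)$ and $rf\in L^2$, then $\norm{\nabla v}\le C\norm{rf}$.
\end{lemma}

\begin{proof}
Suppose first that $u\in\Test\setminus\{0\}$, and put $X=\norm{\nabla v}$, $Y=\sigma\norm v$ and $F=\norm{rf}$. By \eqref{Hardy}, $\norm{r^{-1}v}\le2X$ and $\norm{Lv}\le3X+Y$. Since $H\ge0$, we can write $\ip{Hu,u}=s^2\norm u^2$ with $s\in\R$. As $|s^2-z|=|s-\kappa-i\sigma|\,|s+\kappa+i\sigma|\ge\sigma^2$, we get
\begin{align}
\label{Y}
Y^2\le|s^2-z|\,\norm u^2=|\ip{f,u}|\le2FX.
\end{align}

Now pair \eqref{conjugated} with $rLv=x\cdot\nabla v+\frac{n-1}2v+\sigma rv$ and take twice the real part. The term containing $\kappa$ drops out, because $\ip{Lv,rLv}$ is real. For the others, integration by parts gives
\begin{align*}
2\Re\ip{(H+\sigma^2)v,\,x\cdot\nabla v+\tfrac{n-1}2v}
&=\ip{(-\Delta-V-(x\cdot\nabla V))v,v}-\sigma^2\norm v^2,\\
2\Re\ip{(H+\sigma^2)v,\,\sigma rv}
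&=2\sigma\ip{(H+\sigma^2)r^{1/2}v,r^{1/2}v}-\tfrac\sigma2\norm{r^{-1/2}v}^2.
\end{align*}
By \eqref{positivity}, the first line is at least $\delta X^2-Y^2$, and the second is at least $-\frac\sigma2\norm v\norm{r^{-1}v}\ge-XY$. Their sum equals $2\Re\ip{g,rLv}$, so
$$
\delta X^2\le Y^2+XY+2F(3X+Y).
$$
If $X\le F$, there is nothing to prove. If $F<X$, then by \eqref{Y} the right hand side is at most $13F^{1/2}X^{3/2}$, and hence $X\le(13/\delta)^2F$.

By mollification and \eqref{qualitative}, the estimate extends to functions in $\Sob^2$ with compact support in $\R^n\setminus\{0\}$. Let $u$ now be as in the statement. By \eqref{qualitative}, $\Delta u=(V-z)u-f$ is locally in $L^2$ away from the origin, so $u\in\Sob^2_{\mathrm{loc}}(\R^n\setminus\{0\})$. The estimate therefore applies to $\eta_ju$, where $\eta_j(x)=\chi(x/j)-\chi(jx)$ and $\chi\in C_0^\infty(\R^n)$ equals $1$ near $0$. The functions $\eta_j$, $r\nabla\eta_j$ and $r^2\Delta\eta_j$ are bounded uniformly in $j$, and $\eta_j=1$ on any given compact subset of $\R^n\setminus\{0\}$ for large $j$. Since $rf$, $\nabla u$ and $r^{-1}u$ belong to $L^2$, dominated convergence shows that
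$$
r(H-z)(\eta_ju)=\eta_jrf-2r\nabla\eta_j\cdot\nabla u-(r^2\Delta\eta_j)r^{-1}u\to rf\quad\text{in }L^2.
$$
Fatou's lemma, applied to $|\nabla(\eta_jv)|^2$, finishes the proof.
\end{proof}

The second multiplier gives the familiar flux identity for the Helmholtz equation (compare \cite{PeVe} and \cite[Section 2]{BVZ}). It controls $\kappa v$, which is what separates $\nabla u$ from $\nabla v$.

\begin{proposition}
\label{proposition_gradient}
For all $R>0$, $z\in\C\setminus[0,\infty)$ and $f$ with $mf\in L^2$,
$$
\norm{m^{-1}\nabla(H-z)^{-1}f}\le CR^{-1}\norm{mf}.
$$
\end{proposition}

\begin{proof}
Let $u=(H-z)^{-1}f$. Since $\partial_r(m^{-1})=-m^{-2}$, integration by parts gives
\begin{align*}
\Im\ip{(H+\sigma^2)v,m^{-1}v}&=-\Im\ip{m^{-1}\partial_rv,m^{-1}v},\\
2\Re\ip{Lv,m^{-1}v}&=\norm{m^{-1}v}^2+2\sigma\norm{m^{-1/2}v}^2,
\end{align*}
first on $\Test$ and then, by continuity, on $\Sob^1$. Pairing \eqref{conjugated} with $m^{-1}v$ and taking the imaginary part, we find
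$$
\kappa\big(\norm{m^{-1}v}^2+2\sigma\norm{m^{-1/2}v}^2\big)=-\Im\ip{g+m^{-1}\partial_rv,\,m^{-1}v}.
$$
Hence $|\kappa|\,\norm{m^{-1}v}\le\norm f+\norm{m^{-1}\nabla v}$. Since $|\nabla u|\le|\nabla v|+|\kappa||v|$ and $m\ge\max(R,r)$, Lemma \ref{lemma_radiation} yields
\[
\norm{m^{-1}\nabla u}\le\norm f+2R^{-1}\norm{\nabla v}\le CR^{-1}\norm{mf}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{theorem_1} and \ref{theorem_2}}
\label{section_proof}
We interpolate between Proposition \ref{proposition_gradient} and its dual. This way of reaching half a derivative appears, for instance, in D'Ancona and Fanelli \cite[Section 2]{DaFa}. For the weight $m$, the necessary bounds on Fourier multipliers reduce to Hardy's inequality in the frequency variable.

\begin{lemma}
\label{lemma_half}
For all $R>0$, $z\in\C\setminus[0,\infty)$ and $f$ with $\widehat f\in\Test$,
$$
|\ip{(H-z)^{-1}|D|^{1/2}f,|D|^{1/2}f}|\le CR^{-1}\norm{mf}^2.
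$$
\end{lemma}

\begin{proof}
Let $y\in\R$, and let $b(\xi)$ be either $|\xi|^{iy}$ or $\xi_k|\xi|^{-1+iy}$, $1\le k\le n$. Then $|b|\le1$ and $|\nabla b|\le C\ip{y}|\xi|^{-1}$, so Plancherel's theorem and \eqref{Hardy} give
$$
\norm{r\,b(D)f}=\norm{\nabla(b\widehat f)}\le\norm{\nabla\widehat f}+C\ip{y}\norm{|\xi|^{-1}\widehat f}\le C\ip{y}\norm{rf}.
$$
Together with $\norm{b(D)f}\le\norm f$, this shows that
\begin{align}
\label{multiplier}
\norm{m\,b(D)f}\le C\ip{y}\norm{mf}.
\end{align}
Because $\widehat f\in\Test$, the function
$$
\Phi_z(\zeta)=\ip{(H-z)^{-1}|D|^\zeta f,|D|^{1-\overline\zeta}f}
$$
is entire, and it is bounded on the strip $0\le\Re\zeta\le1$. By Proposition \ref{proposition_gradient} and \eqref{multiplier},
$$
|\Phi_z(iy)|=|\ip{m^{-1}\nabla(H-z)^{-1}|D|^{iy}f,\,m\nabla|D|^{-1+iy}f}|\le CR^{-1}\ip{y}^2\norm{mf}^2.
$$
The same bound holds for $\Phi_z(1+iy)=\overline{\Phi_{\overline z}(iy)}$. The three lines theorem, applied to $(1+\zeta)^{-2}\Phi_z(\zeta)$, gives the required bound for $\Phi_z(1/2)$.
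\end{proof}

The passage from the resolvent to the propagator is Kato's argument \cite{Kat}, which takes only a few lines here.

\begin{proof}[Proof of Theorem \ref{theorem_2}]
Let $A=m^{-1}|D|^{1/2}$, a bounded operator from $\Sob^1$ to $L^2$, and let $z=\lambda+i\ep$ with $\lambda\in\R$ and $\ep>0$. For $\widehat f\in\Test$, Lemma \ref{lemma_half} gives
$$
\ep\norm{(H-\overline z)^{-1}|D|^{1/2}f}^2=\Im\ip{(H-z)^{-1}|D|^{1/2}f,|D|^{1/2}f}\le CR^{-1}\norm{mf}^2.
$$
The functions $mf$ with $\widehat f\in\Test$ are dense in $L^2$, since $\Test$ is dense in $\Sob^1$. By duality,
\begin{align}
\label{Kato}
\ep\norm{A(H-z)^{-1}h}^2\le CR^{-1}\norm h^2,\quad h\in L^2.
\end{align}
Let $\psi\in\Sob^1=D(H^{1/2})$, so that $t\mapsto e^{-itH}\psi$ is bounded and continuous in $\Sob^1$. By the spectral theorem,
\begin{gather*}
\int_\R e^{it\lambda-\ep|t|}e^{-itH}\psi\,dt=2\ep(H-z)^{-1}(H-\overline z)^{-1}\psi,\\
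\int_\R\ep\norm{(H-\overline z)^{-1}\psi}^2d\lambda=\pi\norm\psi^2.
\end{gather*}
Plancherel's theorem in $t$ and \eqref{Kato} thus imply
$$
\int_\R e^{-2\ep|t|}\norm{Ae^{-itH}\psi}^2dt
=\frac{2\ep^2}\pi\int_\R\norm{A(H-z)^{-1}(H-\overline z)^{-1}\psi}^2d\lambda
\le CR^{-1}\norm\psi^2.
$$
Letting $\ep\to0$ proves the theorem for $\psi\in\Sob^1$. The general case follows by density, since $\psi\mapsto|D|^{1/2}e^{-itH}\psi$ is continuous from $L^2$ to $L^\infty(\R;\Sob^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_1}]
The hypothesis says that $w(r)\le Kw(s)$ whenever $|s|\le r$. Since $w\in L^2(\R)$, this forces $w\ge0$. Using $\int_0^rR(R+r)^{-2}dR\ge1/8$, we obtain
$$
w(r)^2\le8K^2\int_0^\infty\frac R{(R+r)^2}\,w(R)^2\,dR,\quad r>0.
$$
Multiply by $\big||D|^{1/2}e^{-itH}\psi\big|^2$ and integrate over $\R^{1+n}$. By Tonelli's theorem and Theorem \ref{theorem_2},
\[
\norm{w(|x|)|D|^{1/2}e^{-itH}\psi}_{L^2(\R^{1+n})}^2\le CK^2\norm\psi^2\int_0^\infty w(R)^2\,dR.\qedhere
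\]
\end{proof}

\begin{remark}
\label{remark_constant}
Some dependence on $K$ is unavoidable, already for $V=0$. The obstruction is the well-known Mizohata--Takeuchi condition (see \cite{BRV}). Suppose that $w$ is bounded and continuous and that
$$
\norm{w(|x|)|D|^{1/2}e^{it\Delta}\psi}_{L^2(\R^{1+n})}\le B\norm\psi,\quad\psi\in L^2.
$$
Take $\psi=e^{iNx_1}\varphi$ with $\varphi\in C_0^\infty(\R^n)$, and substitute $t=s/(2N)$. For fixed $s$, Plancherel's theorem shows that the modulus of $N^{-1/2}|D|^{1/2}e^{it\Delta}\psi$ tends to $|\varphi(\cdot-se_1)|$ in $L^2$ as $N\to\infty$. By Fatou's lemma,
$$
\iint w(|x+se_1|)^2|\varphi(x)|^2\,dx\,ds\le2B^2\norm\varphi^2.
$$
Concentrating $\varphi$ at $e_2$, we get $\int_\R w(\ip{s})^2ds\le2B^2$. Now let
$$
w_h(s)=\ip{s}^{-1/2}(h+|s^2-1|)^{-1/4},\quad0<h\le1.
$$
Each $w_h$ is comparable to $\ip{s}^{-1}$, with constants depending on $h$, and so satisfies all the hypotheses of Theorem \ref{theorem_Miz}. The norms $\norm{w_h}_{L^2(\R)}$ stay bounded as $h\to0$, whereas
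$$
\int_\R w_h(\ip{s})^2ds=\int_\R(2+s^2)^{-1/2}(h+s^2)^{-1/2}ds\to\infty.
$$
\end{remark}

\end{document}
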